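\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}_p(\mathbb{R})}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\dTV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\GOE}{\mathrm{GOE}}

\begin{document}

\title[Middle-scale Wishart asymptotics]{A short proof of the middle-scale asymptotics of Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ch\'etelat and Wells that a normalized $p$-dimensional Wishart matrix with $n$ degrees of freedom is close in total variation to an explicit distribution $F_K$ when $p^{K+3}/n^{K+1}\to0$. The proof rests on Plancherel's theorem, a geometric series and one application of the divergence theorem. It computes no normalization constant, and it yields an explicit error bound. We also correct a sign in the definition of $F_K$. Finally, using a Poincar\'e inequality, we show that the approximation already holds when $p^{K+2}/n^{K+1}\to0$.
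\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The distribution $\mathrm{W}_p(n,I_p/n)$ of a Gaussian sample covariance matrix goes back to \citet{wishart28}. For fixed $p$, the central limit theorem shows that the normalized Wishart distribution $\sqrt n[\mathrm{W}_p(n,I_p/n)-I_p]$ tends to the Gaussian orthogonal ensemble $\GOE(p)$. How fast $p$ may grow was settled much later. \citet{jiang15} and \citet{bubeck16} proved that the two distributions are close in total variation when $p^3/n\to0$, and the second paper showed that they separate when $p^3/n\to\infty$. \citet{racz19} described the critical window, and \citet{meyer26} gave a non-asymptotic bound of order $\sqrt{p^3/n}$.

Approximations that remain valid beyond this threshold were found by \citet{cw19}, henceforth CW. All our references to the numbering and formulas of that paper are to its arXiv version. For an integer $K\ge0$, set
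\begin{equation}\label{eq:AB}
(A,B)=\begin{cases}(2K+3,\;2K+2)&\text{if $K$ is even},\\ (2K+4,\;2K+1)&\text{if $K$ is odd}.\end{cases}
\end{equation}
Their approximation of degree $K$ is the distribution $F_K$ on the real symmetric matrices with density
\begin{multline}\label{eq:fK}
f_K(X)\;\propto\;\bigg|\E\exp\bigg\{\frac{i}{\sqrt8}\Tr(XZ)
+\frac n4\sum_{k=3}^{A}(-i)^k\Big(\frac2n\Big)^{\frac k2}\frac{\Tr Z^k}{k}\\
+\frac{p+1}4\sum_{k=1}^{B}(-i)^k\Big(\frac2n\Big)^{\frac k2}\frac{\Tr Z^k}{k}\bigg\}\bigg|^2,
\end{multline}
where $Z\sim\GOE(p)$.

Equation (1.3) and Definition 3 of CW have $i^k$ where we have $(-i)^k$. This is a misprint: both the expansion that motivates their definition and their Equation (5.1), on which their proof is based, use $(-i)^k$. The printed sign replaces $f_K(X)$ by $f_K(-X)$. We check in Section \ref{sec:aux} that this is harmless for their theorem when $K=0$, but would make it false for every $K\ge1$.

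The purpose of this article is to give a simple proof of the main result of CW, their Theorem 1, in the following quantitative form.

\begin{theorem}\label{thm:main}
Let $K\ge0$ be an integer and let $n\ge(8K+20)(p+1)$. Then
\[
\dTV\Big(\sqrt n\big[\mathrm{W}_p(n,I_p/n)-I_p\big],\,F_K\Big)
\;\le\;2p(p+1)\bigg(\frac{(4K+10)(p+1)}{n}\bigg)^{K+1}.
\]
In particular, for fixed $K$ the distance tends to zero as $n\to\infty$ with $p^{K+3}/n^{K+1}\to0$.
\end{theorem}

We keep the central idea of CW, which is built into the definition of $F_K$. One takes the Fourier transform of the square root of the Wishart density, truncates the Taylor series of its logarithm, and averages the error over a matrix $t$ distribution. What changes is the way this plan is carried out.

The hardest step in CW is a bound on the moments of the $t$ distribution. They obtain it by differentiating a convolution, expanding inverse Wishart moments in zonal polynomials, and identifying cancellations from two other asymptotic regimes (their Theorem 2 and Lemmas 2--5). We obtain it directly from the divergence theorem. Next, they compare transforms through a complex Kullback--Leibler inequality (their Proposition 1), which requires expanding a ratio of multivariate gamma functions to all orders (their Lemma 1). We use a comparison that ignores multiplicative constants, after which the inequality $|1-e^{-z}|\le|z|$ for $\Re z\ge0$ is enough. The only fact about random matrices that enters our proof is the formula for the Wishart density.

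Ignoring constants also leads to a better exponent. At the cost of one further tool, the Poincar\'e inequality for uniformly log-concave measures, we gain a factor of $p$.

\begin{theorem}\label{thm:sharper}
For every integer $K\ge0$ there is a constant $C_K$ such that, whenever $n\ge(8K+20)(p+1)$,
\[
\dTV\Big(\sqrt n\big[\mathrm{W}_p(n,I_p/n)-I_p\big],\,F_K\Big)\;\le\;C_K\,\frac{p^{K+2}}{n^{K+1}}.
\]
\end{theorem}

Thus $F_0$ is accurate for $p=o(n^{1/2})$ and $F_1$ for $p=o(n^{2/3})$, where Theorem \ref{thm:main} gives the exponents $1/3$ and $1/2$. Question (4) in Section 9 of CW asks whether the condition $p^{K+3}/n^{K+1}\to0$ is necessary. For the densities \eqref{eq:fK}, the answer is therefore negative for every $K$.

Notation is fixed in Section \ref{sec:notation}. Section \ref{sec:G} contains the comparison inequality and the transform of the Wishart density, and Section \ref{sec:t} the moment bound. The truncation error is estimated in Section \ref{sec:transform}, and Theorem \ref{thm:main} follows in Section \ref{sec:density}. Nothing after that is needed for Theorem \ref{thm:main}: Section \ref{sec:effect} proves Theorem \ref{thm:sharper}, Section \ref{sec:aux} deals with the sign, and Section \ref{sec:conclusion} lists open questions.

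\section{Notation and definitions}\label{sec:notation}

Throughout, $q=p+1$. The space $\Sp$ of real symmetric $p\times p$ matrices carries the inner product $\Tr(XY)$. Gradients, divergences, balls and Lebesgue measure all refer to this Euclidean structure. The norm of $L^2(\Sp)$ is written $\|\cdot\|$, and $\dTV(f,g)=\int|f-g|$ for densities $f$ and $g$.

The eigenvalues of $S\in\Sp$ are $s_1,\dots,s_p$. A scalar function $h$ acts on $S$ through its eigenvalues, so that $\Tr h(S)=\sum_jh(s_j)$. The principal logarithm is $\Log$.

The $\GOE(p)$ density $f_{\GOE}$ is proportional to $\exp\{-\frac14\Tr X^2\}$. For $n\ge q$, the normalized Wishart distribution has density
\begin{equation}\label{eq:fNW}
f_{\NW}(X)\;\propto\;e^{-\frac n2\Tr Y}(\det Y)^{\frac{n-q}2}\,\mathbf 1[Y>0],
\qquad Y=I_p+X/\sqrt n,
\end{equation}
by \citet[Theorem 3.2.1]{muirhead82}.

\section{G-transforms up to a constant}\label{sec:G}

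We use the Fourier transform
\[
\mathcal F\{g\}(S)=\gamma\int_{\Sp}e^{-i\frac{\sqrt n}4\Tr(SX)}g(X)\,dX,
\]
with $\gamma>0$ chosen so that $\mathcal F$ extends to a unitary operator on $L^2(\Sp)$. Up to a constant and the change of variable $S=4T/\sqrt n$, the function $\mathcal F\{f^{1/2}\}^2$ is what CW call the G-transform of a density $f$. It is convenient to start on the Fourier side.

\begin{definition}
For a nonzero $\phi\in L^2(\Sp)$, let $f_\phi=|\mathcal F^{-1}\{\phi\}|^2/\|\phi\|^2$.
\end{definition}

This is a probability density, and it does not change when $\phi$ is multiplied by a nonzero complex number. The next inequality is familiar from the comparison of pure quantum states; see \citet{fuchs99}.

\begin{proposition}\label{prop:compare}
For all nonzero $\phi,\chi\in L^2(\Sp)$ and all $z\in\C$,
\[
\dTV(f_\phi,f_\chi)\le 2\,\|\phi-z\chi\|/\|\phi\|.
\]
\end{proposition}

\begin{proof}
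The case $z=0$ is trivial, so after rescaling $\chi$ we may take $z=1$. Consider the unit vectors $u=\mathcal F^{-1}\{\phi\}/\|\phi\|$ and $v=\mathcal F^{-1}\{\chi\}/\|\chi\|$, and let $\rho=\Re\int u\bar v$. Since $\big||u|^2-|v|^2\big|\le|u-v|\,|u+v|$, the Cauchy--Schwarz inequality gives
\[
\dTV(f_\phi,f_\chi)\le\|u-v\|\,\|u+v\|=2\sqrt{1-\rho^2}\le2\sqrt{1-\rho^2+(t-\rho)^2}=2\|u-tv\|
\]
for every real $t$. Take $t=\|\chi\|/\|\phi\|$ and use that $\mathcal F$ is unitary.
\end{proof}

The transform of the Wishart density (Proposition 3 of CW) is an instance of the classical matrix gamma integral. Without its constant, it follows by scaling.

\begin{proposition}\label{prop:NW}
For $n\ge q$, the function
\[
\phi_{\NW}(S)=\exp\Big\{\frac{in}4\Tr S-\frac{n+q}4\Tr\Log(I_p+iS)\Big\}
\]
is a positive multiple of $\mathcal F\{f_{\NW}^{1/2}\}$. Hence it is square-integrable, and $f_{\NW}=f_{\phi_{\NW}}$.
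\end{proposition}

\begin{proof}
By Equation \eqref{eq:fNW}, $\mathcal F\{f_{\NW}^{1/2}\}(S)$ is a positive multiple of $e^{\frac{in}4\Tr S}J(I_p+iS)$, where
\[
J(M)=\int_{Y>0}e^{-\frac n4\Tr(MY)}(\det Y)^{\frac{n-q}4}\,dY.
\]
For positive-definite $M$, the substitution $Y\mapsto M^{-1/2}YM^{-1/2}$ has Jacobian $(\det M)^{-q/2}$, so $J(M)=J(I_p)(\det M)^{-(n+q)/4}$. Therefore
\[
J(I_p+zS)=J(I_p)\exp\Big\{-\frac{n+q}4\sum_j\Log(1+zs_j)\Big\}
\]
for small real $z$. Both sides are holomorphic in the strip $|\Re z|\max_j|s_j|<1$, so they agree at $z=i$.
\end{proof}

\section{Moments of the symmetric matrix variate $t$ distribution}\label{sec:t}

In Sections \ref{sec:t}--\ref{sec:effect}, expectations refer to a random matrix $S$ with density proportional to
\[
w(S)=|\phi_{\NW}(S)|^2=\det(I_p+S^2)^{-\frac{n+q}4}.
\]
Up to scale, this is the symmetric $t$ distribution of CW. It is also the real Cauchy ensemble, for whose moments \citet{forrester21} derived exact recurrences from a fifth-order differential equation.

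We only need an upper bound, and integration by parts provides it. This is the standard device behind loop equations \citep{aomoto87,forrester17}, and Lemma 5 of CW uses it for inverse Wishart moments. We apply it to $w$ itself, with a vector field that cancels the denominator of $\nabla\log w$. The field points outward, so we need not know in advance that any moment is finite.

\begin{lemma}\label{lem:moments}
If $k\ge1$ is an integer and $n\ge4kq$, then $\E[\Tr S^{2k}]\le p\,(2kq/n)^k$.
\end{lemma}

\begin{proof}
We first bound the divergence of the vector field $S\mapsto S^{2j+1}$ for $j\ge0$. By orthogonal invariance it suffices to do so at a diagonal $S$. There the derivative $H\mapsto\sum_{a+b=2j}S^aHS^b$ multiplies the coordinate $H_{lm}$ by $\sum_{a+b=2j}s_l^as_m^b$. Since $x^ay^b+x^by^a\le x^{a+b}+y^{a+b}$ for $x,y\ge0$,
\begin{equation}\label{eq:div}
\Div S^{2j+1}=\sum_{l\le m}\sum_{a+b=2j}s_l^as_m^b
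\le\frac{2j+1}2\sum_{l\le m}\big(s_l^{2j}+s_m^{2j}\big)=\frac{(2j+1)q}2\Tr S^{2j}.
\end{equation}

Now let $1\le j\le k$ and $V(S)=S^{2j-1}(I_p+S^2)$. As $\nabla\log w=-\frac{n+q}2S(I_p+S^2)^{-1}$, Equation \eqref{eq:div} gives
\begin{align*}
\Div(wV)&=w\Big[\Div V-\frac{n+q}2\Tr S^{2j}\Big]\\
&\le\frac w2\Big[(2j-1)q\Tr S^{2j-2}-(n-2jq)\Tr S^{2j}\Big].
\end{align*}
Because $\Tr(SV(S))\ge0$, the flux of $wV$ out of any ball centered at the origin is nonnegative. By the divergence theorem, so is the integral of the last line over that ball. We have $n-2jq\ge n/2$, so letting the radius grow yields, by monotone convergence,
\[
\E[\Tr S^{2j}]\le(2j-1)\frac{2q}n\E[\Tr S^{2j-2}].
\]
Iterate from $\Tr S^0=p$, and note that $1\cdot3\cdots(2k-1)\le k^k$ by the inequality of arithmetic and geometric means.
\end{proof}

\section{Wishart asymptotics: the transforms}\label{sec:transform}

For real $x$, write the Taylor polynomial of $-\Log(1+ix)$ and its remainder as
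\[
\ell_N(x)=\sum_{k=1}^N\frac{(-ix)^k}k,\qquad r_N(x)=-\Log(1+ix)-\ell_N(x).
\]

\begin{lemma}\label{lem:taylor}
For $N\ge0$ and $x\in\R$, we have $|r_N'(x)|\le|x|^N$ and $|r_N(x)|\le|x|^{N+1}/(N+1)$. If $N\equiv2$ or $3\pmod4$, then also $\Re r_N(x)\ge0$.
\end{lemma}

\begin{proof}
We have $r_N(0)=0$, and summing a geometric series gives $r_N'(x)=-i(-ix)^N/(1+ix)$. This proves the two bounds. The real part of $r_N'(x)$ is $x^{N+1}/(1+x^2)$ if $N\equiv2$, and $x^N/(1+x^2)$ if $N\equiv3\pmod4$. In both cases it has the sign of $x$.
\end{proof}

The orders $A$ and $B$ in Equation \eqref{eq:AB} are always $2$ or $3$ modulo $4$. As CW observed, this choice makes the following truncation no larger in modulus than $\phi_{\NW}$.

\begin{definition}\label{def:phiK}
With $A$ and $B$ as in Equation \eqref{eq:AB}, let
\[
\phi_K(S)=\exp\Big\{\frac{in}4\Tr S+\frac n4\Tr\ell_A(S)+\frac q4\Tr\ell_B(S)\Big\}.
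\]
\end{definition}

Up to a constant and the sign correction, $\phi_K(4T/\sqrt n)^2$ is the function $\psi_K(T)$ of CW.

\begin{proposition}\label{prop:L2}
If $\delta=(4K+10)q/n\le1/2$, then $\|\phi_{\NW}-\phi_K\|\le pq\,\delta^{K+1}\|\phi_{\NW}\|$.
\end{proposition}

\begin{proof}
By definition,
\begin{equation}\label{eq:R}
\phi_K=\phi_{\NW}\,e^{-R},\qquad R(S)=\frac n4\Tr r_A(S)+\frac q4\Tr r_B(S).
\end{equation}
Lemma \ref{lem:taylor} shows that $\Re R\ge0$, so $|1-e^{-R}|\le|R|$ and
\[
\|\phi_{\NW}-\phi_K\|^2/\|\phi_{\NW}\|^2=\E\big[|1-e^{-R}|^2\big]\le\E\big[|R|^2\big].
\]
By Lemma \ref{lem:moments},
\begin{equation}\label{eq:delta}
\E[\Tr S^{2k}]\le p\,\delta^k\qquad\text{for }1\le k\le2K+5.
\end{equation}
For $N\in\{A,B\}$, Lemma \ref{lem:taylor} and the Cauchy--Schwarz inequality therefore give
\[
\E\big[|\Tr r_N(S)|^2\big]\le\frac{p\,\E[\Tr S^{2N+2}]}{(N+1)^2}\le\frac{p^2\delta^{N+1}}{(N+1)^2}.
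\]
Since $A+1\ge2K+4$, $B+1\ge2K+2$ and $n\delta=(4K+10)q$, we conclude by Minkowski's inequality that
\[
\E\big[|R|^2\big]^{1/2}\le\frac{np\,\delta^{K+2}}{4(2K+4)}+\frac{qp\,\delta^{K+1}}{4(2K+2)}
\le\Big(\frac58+\frac18\Big)pq\,\delta^{K+1}.\qedhere
\]
\end{proof}

\section{Wishart asymptotics: the densities}\label{sec:density}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that $f_K=f_{\phi_K}$. The polynomials $\Re\ell_A$ and $\Re\ell_B$ are even, nonconstant and have negative leading coefficients, so $\phi_K$ is integrable and
\[
f_{\phi_K}(X)\;\propto\;\Big|\int_{\Sp}e^{i\frac{\sqrt n}4\Tr(SX)}\phi_K(S)\,dS\Big|^2.
\]
Substitute $S=\sqrt{2/n}\,Z$. The linear term of $\frac n4\Tr\ell_A(S)$ cancels $\frac{in}4\Tr S$. Its quadratic term becomes $-\frac14\Tr Z^2$, which supplies the $\GOE(p)$ density. The remaining terms are those of Equation \eqref{eq:fK}.

Propositions \ref{prop:compare}, \ref{prop:NW} and \ref{prop:L2} now give
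\[
\dTV(f_{\NW},f_K)\le2\,\|\phi_{\NW}-\phi_K\|/\|\phi_{\NW}\|\le2pq\,\delta^{K+1},
\]
which is the stated bound. If $p^{K+3}/n^{K+1}\to0$ then $p/n\to0$, so the bound applies for large $n$, and it is $O(p^{K+3}/n^{K+1})$.
\end{proof}

Since the bound is explicit, the degree may grow with $n$. If $p=o(n/\log n)$ and $K+1=\lceil3\log_2n\rceil$, then $\delta\le1/2$ for large $n$, and the distance is at most $2/n$. This covers $p\sim n^{1-1/\sqrt{\log n}}$, the example CW give of a regime outside the scope of their results.

\section{The effect of the normalization}\label{sec:effect}

So far we have used Proposition \ref{prop:compare} with $z=1$. A better choice of $z$ absorbs the mean of $R$, so that only its fluctuations count. To control them we use the following consequence of \citet[Theorem 4.1]{brascamp76}. Let $\nu$ be a probability measure on a Euclidean space with density proportional to $e^{-U}$, where $U$ is $C^2$ and its Hessian is everywhere at least $\lambda I$ for some $\lambda>0$. Then every $C^1$ function $h\in L^2(\nu)$ satisfies
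\begin{equation}\label{eq:poincare}
\int\Big|h-\int h\,d\nu\Big|^2d\nu\le\frac1\lambda\int|\nabla h|^2\,d\nu.
\end{equation}
For complex $h$, one adds the inequalities for the real and imaginary parts. Applying \eqref{eq:poincare} to the square root of a likelihood ratio is a known way to bound a Hellinger distance; see for example \citet[Lemma I.1]{huggins18}. We do the same on the Fourier side.

\begin{lemma}\label{lem:convex}
The Hessian of $U=-\log|\phi_K|^2$ is everywhere at least $\frac12c\,nI$, where $c>0$ depends only on $K$.
\end{lemma}

\begin{proof}
We have $U=\frac n2\Tr u_A(S)+\frac q2\Tr u_B(S)$ with $u_N=-\Re\ell_N$. For $N\in\{A,B\}$ the integer $L=\lfloor N/2\rfloor$ is odd, so $u_N'(x)=(x+x^{2L+1})/(1+x^2)$. With $y=x^2$,
\[
u_N''(x)=\frac{1-y+(2L+1)y^L+(2L-1)y^{L+1}}{(1+y)^2}>0,
\]
because $y<1+y^L$. Being a positive polynomial, $u_A''$ has a positive minimum $c$. Thus $h(x)=\frac n2u_A(x)+\frac q2u_B(x)-\frac{cn}4x^2$ is convex. By Jensen's inequality, $\Tr h(S)$ is the maximum of $\sum_jh(e_j^tSe_j)$ over orthonormal bases $(e_j)$, so it is convex in $S$. That is, $U-\frac{cn}4\Tr S^2$ is convex.
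\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharper}]
Let $\nu$ have density $|\phi_K|^2/\|\phi_K\|^2$. By Equation \eqref{eq:R}, $h=\phi_{\NW}/\phi_K=e^R$ is smooth, and it lies in $L^2(\nu)$ because $\phi_{\NW}$ is square-integrable. With $z=\int h\,d\nu$, Equation \eqref{eq:poincare} and Lemma \ref{lem:convex} give
\[
\|\phi_{\NW}-z\phi_K\|^2\le\frac2{cn}\int_{\Sp}|\nabla R|^2\,|\phi_{\NW}|^2\,dS.
\]
Now $\nabla R=\frac n4r_A'(S)+\frac q4r_B'(S)$, so $|\nabla R|^2\le\frac18(n^2\Tr S^{2A}+q^2\Tr S^{2B})$ by Lemma \ref{lem:taylor}. Proposition \ref{prop:compare} then yields
\begin{equation}\label{eq:sharp}
\dTV(f_{\NW},f_K)^2\le\frac1{cn}\E\big[n^2\Tr S^{2A}+q^2\Tr S^{2B}\big].
\end{equation}
By Equation \eqref{eq:delta}, the right side is at most $\frac p{cn}(n^2\delta^{2K+3}+q^2\delta^{2K+1})$. This is bounded by $p^{2K+4}/n^{2K+2}$ times a constant depending only on $K$.
\end{proof}

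The same argument applies with $(A,B)=(2,0)$. The truncation is then $\exp\{-\frac n8\Tr S^2\}$, its density is $f_{\GOE}$, and $c=1$. Equation \eqref{eq:sharp} and Lemma \ref{lem:moments} give
\begin{equation}\label{eq:GOE}
\dTV(f_{\NW},f_{\GOE})\le\sqrt{17pq^2/n}\qquad\text{for }n\ge8q.
\end{equation}
This recovers the Gaussian approximation of \citet{jiang15} and \citet{bubeck16}, at the rate obtained by \citet{meyer26}.

Theorem \ref{thm:sharper} does not conflict with the ``only if'' part of Theorem 3 of CW. That statement, which we neither use nor reprove, concerns $\psi_K$ with one prescribed multiplicative constant. The distribution $F_K$ does not depend on that constant.

\section{An auxiliary result}\label{sec:aux}

It remains to justify the change of sign in Equation \eqref{eq:fK}. We use a triangle statistic, in the manner of \citet{bubeck16}.

\begin{lemma}\label{lem:sign}
Let $f_K^-(X)=f_K(-X)$, the density obtained by writing $i^k$ for $(-i)^k$ in Equation \eqref{eq:fK}. Then $\dTV(f_{\NW},f_0^-)\to0$ when $p^3/n\to0$. For $K\ge1$ and $p=\lfloor n^{2/5}\rfloor$, however, $\dTV(f_{\NW},f_K^-)\to2$ although $p^{K+3}/n^{K+1}\to0$.
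\end{lemma}

\begin{proof}
The two descriptions of $f_K^-$ agree because $Z$ and $-Z$ have the same law. Let $X\sim f_{\NW}$. By Theorem \ref{thm:main}, in both cases $\dTV(f_{\NW},f_K^-)$ differs by $o(1)$ from the distance between the laws of $X$ and $-X$. When $p^3/n\to0$, this distance tends to zero by Equation \eqref{eq:GOE}.

Now let $p=\lfloor n^{2/5}\rfloor$ and $\tau(X)=\sum_{j<k<l}X_{jk}X_{kl}X_{lj}$. For $j\ne k$ we may write $X_{jk}=g_j^tg_k/\sqrt n$, with $g_1,\dots,g_p$ independent standard Gaussian vectors in $\R^n$. These entries have sixth moments bounded uniformly in $n$. The product $\Delta=X_{12}X_{23}X_{31}$ satisfies
\[
\E[\Delta\mid g_1,g_2]=X_{12}^2/\sqrt n,\qquad\E[\Delta\mid g_1]=|g_1|^2/n^{3/2},\qquad\E[\Delta]=1/\sqrt n.
\]
Two terms of $\tau$ are conditionally independent given the vectors they share. So if they share three, two, one or no indices, their covariance is $O(1)$, $O(1/n)$, $2/n^2$ or $0$, respectively. It follows that $\tau(X)$ has mean $\binom p3/\sqrt n$ and variance $O(p^3+p^4/n+p^5/n^2)=O(p^3)$. Since $p^3/n\to\infty$, Chebyshev's inequality gives $\mathrm P[\tau(X)>0]\to1$. But $\tau$ is odd, so $\mathrm P[\tau(-X)>0]\to0$.
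\end{proof}

\section{Conclusion}\label{sec:conclusion}

We end with three questions that the arguments above leave open.
\begin{enumerate}
\item Is the exponent in Theorem \ref{thm:sharper} optimal, so that $F_K$ fails once $p$ is of order $n^{(K+1)/(K+2)}$? Proposition \ref{prop:compare} gives no lower bound.
\item With $K$ allowed to grow, can every regime $p/n\to0$ be reached? The restriction to $p=o(n/\log n)$ in Section \ref{sec:density} comes from the dependence on $k$ in Lemma \ref{lem:moments}.
\item \citet{bubeck18} extended the Gaussian approximation to sample covariance matrices with log-concave entries. Do the higher approximations have an analogue there, where no formula like Proposition \ref{prop:NW} is available?
\end{enumerate}

\end{document}
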